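\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\dR}{{\rm dR}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ad}{ad}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\preview[2]{\medskip\noindent{\bf #1. }{\em #2}\medskip}

\begin{document}
\title[Modularity of a double cover of $\P^d$]{Modularity of a double cover of $\P^d$ branched along $2d+2$ hyperplanes}
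\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logan expressed the number of $\F_p$-points of the fivefold $t^2=\prod x_i(x_i+x_{i+1})$ by means of modular forms. For the same equation in an arbitrary dimension $d$, we prove that such a formula exists if and only if $d\le 5$, and that one involving Hilbert modular forms exists if and only if $d\le 6$. The main step is to show, for every $d$, that Galois acts on the part of the $2$-adic cohomology carrying the holomorphic $d$-form with Zariski dense image in an orthogonal or symplectic similitude group. We also determine when the variety has a Calabi-Yau resolution, proving a conjecture of Logan.
\end{abstract}
\maketitle

\section{Introduction}
Modular forms count the points modulo $p$ on all elliptic curves over $\Q$ and on all rigid Calabi-Yau threefolds over $\Q$ \cite{gy}. In higher dimension only scattered examples are known, and it is natural to ask how far a given example can be continued. Since part of our answer is negative, we fix a precise and generous form of the definition in \cite{logan}. Write $[V]_p=\#V(\F_p)$, and let $\phi$ be the quadratic character modulo $p$.

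\begin{definition}
A variety $V$ over $\Q$ is {\em modular} if, for almost all $p$, the number $[V]_p$ is a fixed complex polynomial in $p^{\pm1}$, the values at $\Frob_p$ of finitely many Artin characters, and the $p$th coefficients of finitely many newforms of any weights, levels and characters. It is {\em Hilbert modular} if this holds when we also allow traces of $\Frob_p$ on representations built from those of Hilbert newforms by induction to $\Q$, tensor products and subquotients.
\end{definition}

For $d\ge2$, let $\V_d$ be the double cover of $\P^d$ given by
$$t^2=\prod_{i=0}^d x_i(x_i+x_{i+1}),\qquad x_{d+1}=x_0 .$$
Logan studied $\V_5$, which he calls $V_8$ after its level.

\begin{theorem}[{\cite[Theorem 5]{logan}}]
Let $a_p,b_p$ be the coefficients of the newforms of level $8$ and weights $6,4$. Then $[\V_5]_p=\sum_{i=0}^5p^i-a_p-pb_p-\phi(-1)p^2$ for odd $p$.
\end{theorem}

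Counting points on $\V_d$ amounts to evaluating a finite field hypergeometric function ${}_{d+1}F_d$ at $(-1)^{d+1}$. In this form the case $d=2$ is due to Ono \cite{ono} and the case $d=3$ to Ahlgren and Ono \cite{ao}; for $d=5$ see also \cite{fop,llt}. For $d=4,6$, Beukers and Delaygue \cite{bd} record numerical identifications, due to Roberts and Zudilin, of factors of the zeta function with forms of weight $3$; a quartic factor for $d=6$ is left unidentified. Logan remarks without proof that the pattern stops at dimension $5$. We settle the question in all dimensions.

\preview{Theorem~\ref{thm:modular}}{The variety $\V_d$ is modular if and only if $d\le5$, and Hilbert modular if and only if $d\le 6$.}

The quartic factor for $d=6$ turns out to come from a Hilbert newform of weight $(3,5)$ over $\Q(\sqrt2)$. The negative assertions follow from a result that replaces Logan's formula in every dimension.

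\preview{Proposition~\ref{prop:count}, Theorem~\ref{thm:full}}{There are compatible systems $T,T'$ of Galois representations, pure of weight $d$, such that for odd $p$
$$[\V_d]_p=\sum_{i=0}^dp^i+(-1)^d\Tr(\Frob_p\mid T\oplus T')-\begin{cases}0&d\text{ even,}\\ \phi(-1)^{(d+1)/2}p^{(d-1)/2}&d\text{ odd.}\end{cases}$$
The Zariski closure of the image of Galois on the $2$-adic member of $T$ is $GO_{d/2+1}$ for even $d$, and $GSp_{2\lfloor (d+1)/4\rfloor}$ for odd $d$.}

The splitting into $T$ and $T'$ is familiar: these are semi hypergeometric motives in the sense of Roberts and Rodriguez Villegas \cite{rrv}, and see also \cite[Section 4]{bd}. The new assertion is the last one. The difficulty is that $\V_d$ is a special fibre of its hypergeometric family, so the monodromy of the family does not determine the group, and the only bad prime is $2$. We therefore compute the action of inertia at $2$ by a $2$-adic version of stationary phase. This breaks $T$ into small pieces, and a Vandermonde determinant modulo $2$ shows that the Hodge filtration ties all the pieces together.

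We finish with a geometric statement, whose case $d=5$ is \cite[Conjecture 2]{logan}.

\preview{Theorem~\ref{thm:cy}}{If $d$ is even or $d=3$, then $\V_d$ has a Calabi-Yau resolution. Otherwise its singularity above $(1:-1:\dots:1:-1)$ has no crepant resolution, and $\V_d$ is not birational to a smooth projective variety with trivial canonical class.}

We do not determine the group of $T'$ for all $d$ (see Remark~\ref{rem:other}). Nor do we prove that $T$ and $T'$ are automorphic over $\Q$ for $d\ge7$, although their potential automorphy follows from \cite[Theorem A]{pt}.

\section{Notation}
\begin{definition}
Put $n=d+1$ and $e=\lfloor d/2\rfloor$, and let $q$ be the largest power of $2$ dividing $n$. If $n$ is odd, put $r=e+1$. If $n$ is even, put $m=n/2=e+1$ and $r=2\lfloor m/2\rfloor$.
\end{definition}

In the coordinates $y_i=x_i/x_{i-1}$ and $w=t/\prod x_i$, the complement of the branch locus and its double cover are
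$$U=\{y_1\cdots y_n=1,\ y_i\ne-1\},\qquad Y:\ w^2=f=\prod_{i=1}^n(1+y_i).$$
Let $\L$ be the rank one local system on $U$ defined by $Y$. Let $\iota$ be the involution of $Y$ that inverts every $y_i$ and fixes $w$. We put
$$\omega=\frac1w\bigwedge_{i=1}^{d}\frac{dy_i}{y_i},\qquad \sigma=\frac{1-y_n}{1+y_n},\qquad \lambda=\frac{1-\sigma^2}4=\frac{y_n}{(1+y_n)^2}.$$
Thus $\iota^*\omega=(-1)^d\omega$ and $\iota^*\sigma=-\sigma$. Frobenius elements are geometric.

\begin{definition}
Let $C$ be the completion of $\bar\Q_2$, with $v(2)=1$, and let $I\supset P$ be the inertia and wild inertia groups of $\Q_2$. Let $\O$ be the ring of integers of a sufficiently large finite unramified extension $K$ of $\Q_2$. The valuation of a function on an affinoid is the minimum of those of its values, and $o(1)$ denotes a quantity of positive valuation.

The letter $\zeta$ denotes an $(n/q)$th root of unity, and $Z$ is a set of representatives for the pairs $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne1$. For $\zeta\in Z$ we put $c_\zeta=\zeta/(1+\zeta)^2$.
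\end{definition}

Since $1/c_\zeta=\zeta+\zeta^{-1}+2$, the $c_\zeta$ are units and are distinct modulo $2$.

\section{Counting points with hypergeometric sheaves}\label{sec:count}
The results of this section are mostly known to experts. We start with a compactification of $U$. Choose a smooth projective toric compactification of the torus $\prod y_i=1$ on which all $y_i$ are morphisms to $\P^1$. Any $n-1$ of the $y_i$ form a basis of the character group. Hence the boundary and the divisors $y_i=-1$ have normal crossings over $\Z[1/2]$, except at the point $(-1,\dots,-1)$ when $n$ is even. Blow up that point, with exceptional divisor $E$. Note that $1/f$ and $\sigma$ have no pole along the toric boundary. Along $E$, the function $\sigma$ has a simple pole and $\omega$, as a logarithmic form, vanishes to order $d-m=e$.

\begin{proposition}\label{prop:katz}
We have $H^i_c(U,\L)=0$ for $i\ne d$. The group $H=H^d_c(U,\L)$, with $\Q_\ell$-coefficients, is unramified outside $2\ell$. Its weight $d$ quotient $M$ has all Hodge numbers at most $1$. For odd $n$ we have $M=H$ and $\dim M=n$. For even $n$ we have $\dim M=n-2$, and the kernel of $H\to M$ is a line on which $\Frob_p$ acts by $\phi(-1)^mp^e$.
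\end{proposition}

\begin{proof}
The compactification gives the claim on ramification. The cohomology is the stalk at $1$ of the $n$-fold multiplicative convolution of the quadratic Kummer sheaf of $1+y$. By \cite[Theorem 8.4.2]{katz}, this convolution is a single sheaf in degree $d$, the middle extension of a local system of rank $n$ and pure of weight $d$ on $\mathbb G_m\setminus\{(-1)^n\}$. Its monodromy is a single unipotent Jordan block at $0$ and, for even $n$, a transvection at $1$. The Jordan block forces $h^{j,d-j}=1$ for $0\le j\le d$ \cite{schmid}. For even $n$, the stalk at $1$ is the space of invariants of the transvection in the limit mixed structure, so its graded pieces have dimensions $1,n-2$ and weights $d-1,d$.

It remains to identify the line. With $u_i=1+y_i$, the open part of $E$ is $E^\circ=\{\sum u_i=0,\ \prod u_i\ne0\}\subset\P^{n-1}$. The space $H_c^{d-1}(E^\circ,\L)$ is a line on which Frobenius acts by the Jacobi sum $\sum\phi(\prod u_i)=\phi(-1)^mp^e$. Its boundary map to $H$ is dual to the residue map. This is nonzero: in the chart $u_n=-1$, the residue of $\sigma^e\omega$ is a nonzero multiple of $(u_1\cdots u_{n-1})^{-1/2}du_1\cdots du_{n-2}$, whose integral over the standard simplex is finite and positive.
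\end{proof}

Let $\bar Y$ be a smooth projective compactification of $Y$ with normal crossings boundary, equivariant for $\iota$ and for $w\mapsto-w$. Then $M$ is the image of $H$ in $H^d(\bar Y)$; equivalently, it consists of the classes odd in $w$ that vanish on each boundary component. These classes are primitive, because $H_c^{d+2}(U,\L)=0$. So the cup product is nondegenerate on $M$, and $M$ embeds in $H^d(U,\L)$ as the part of weight $d$.

\begin{definition}
Let $T$ and $T'$ be the eigenspaces of $\iota$ on $M$ for the eigenvalues $(-1)^d$ and $(-1)^{d+1}$. We write $T_\ell$, $T_\dR$, etc., for their realizations.
\end{definition}

\begin{proposition}\label{prop:count}
The $T_\ell$ and the $T'_\ell$ form compatible systems, orthogonal for even $d$ and symplectic for odd $d$, and $\dim T=r$. For odd $p$ we have
$$[\V_d]_p=\sum_{i=0}^dp^i+(-1)^d\Tr(\Frob_p\mid T\oplus T')-\begin{cases}0&n\text{ odd,}\\ \phi(-1)^mp^e&n\text{ even.}\end{cases}$$
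\end{proposition}

\begin{proof}
We have $[\V_d]_p=[\P^d]_p+\sum_{U(\F_p)}\phi(f)$. The formula and the compatibility thus follow from the trace formula, applied to powers of Frobenius and their products with $\iota$. The only fixed point of $\iota$ on $U$ is $(1,\dots,1)$, and $\iota$ acts trivially on the stalk of $\L$ there. Hence $(-1)^d\iota$ has trace $1$ on $H$. For odd $n$ this gives $\dim T=r$. For even $n$ it gives $\dim T\in\{m-1,m\}$, and $\dim T$ is even.
\end{proof}

\begin{lemma}\label{lem:forms}
For $0\le j<e$, the class of $\sigma^j\omega$ lies in $F^{d-j}T_\dR$ if $j$ is even and in $F^{d-j}T'_\dR$ if $j$ is odd. In particular $\lambda^j\omega\in F^{>d/2}T_\dR$ for $0\le j<\lfloor r/2\rfloor$.
\end{lemma}

\begin{proof}
Apart from an additional pole of order $j$ along $y_n=-1$, the form $\sigma^j\omega$ is logarithmic with values in the canonical extension of $\L$. The Hodge filtration is computed by the pole order filtration \cite[II.3.13]{deligne}, so the class is in $F^{d-j}H^d_\dR(U,\L)$. For even $n$, the quotient of this space by $M_\dR$ has type $(e+1,e+1)$, while $d-j\ge e+2$. So the class is in $M_\dR$ in all cases, and $\iota$ acts on it by $(-1)^{d+j}$. Finally, $\lfloor r/2\rfloor=\lceil e/2\rceil$.
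\end{proof}

\section{Wild inertia and Artin--Schreier curves}\label{sec:curves}
In this section $n$ is even, and we study the double cover of the line defined by
$$h(y)=(1+y)^{n-1}(1+y^{1-n}).$$
This is the restriction of $f$ to $y_1=\dots=y_{n-1}=y$. We locate components of its stable reduction by the method of Lehr and Matignon \cite{lm}. The first case below is a perturbation of the curve $w^2=1+cx^Q+x^{Q+1}$ treated by Chr\'etien and Matignon \cite{cm}.

Suppose that either $\zeta\in Z$, or $\zeta=1$ and $q\ge4$. Define
$$\begin{array}{c|ccccc}
&x&Q&A&B&\delta\\ \hline
\zeta\in Z&y/\zeta-1&q&c_\zeta(1+x)/4&x^Q&2/(Q+1)\\
\zeta=1&1+y&q/2&-1/(2x)&x^Q+2&1/(Q^2+Q)
\end{array}$$
Let $x_0$ be a zero of $\Phi=(A'B)^Q-A$, where $A'=dA/dx$, and choose $\rho$ with $\rho^{Q+1}A'(x_0)=1$. In the two cases the equation $\Phi=0$ reads
$$x^{Q^2}=(4/c_\zeta)^{Q-1}(1+x),\qquad (x^Q+2)^Q=-2^{Q-1}x^{2Q-1}.$$
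It has degree $Q^2$, and its Newton polygon gives
$$\begin{array}{c|ccc}
&v(x_0)&v(\rho/x_0)&v(B(x_0))\\ \hline
\zeta\in Z&2(Q-1)/Q^2&\delta/Q^2&2-2/Q\\
\zeta=1&1/Q&\delta&1+1/Q-1/Q^2
\end{array}$$

\begin{definition}
Let $\Delta_\zeta$ be the disc $x=x_0+\rho X$, $v(X)\ge0$, and let $\tilde\Delta_\zeta$ be its double cover defined by $\sqrt h$. The disc does not contain $y=-1$, and $h$ has no zero on it.
\end{definition}

Put $\alpha=\rho^{-Q}B(x_0)$. Then $\alpha^Q=\rho^QA(x_0)$ has valuation $-\delta>-1$. On $\Delta_\zeta$ we have
$$\rho^QA=\alpha^Q+X+\epsilon_1,\qquad \rho^{Q+1}A'=1+\epsilon_2,\qquad \rho^{-Q}B=\alpha+X^Q+\epsilon_3,$$
with $v(\epsilon_1),v(\epsilon_2)\ge\delta$. Since $\binom Qj$ is even for $0<j<Q$, we also have $v(\epsilon_3)\ge1-(Q-1)v(\rho/x_0)>\delta$. Multiplying out, we find
\begin{align}
AB&=\alpha^{Q+1}+\alpha X+(\alpha X)^Q+X^{Q+1}+o(1),\label{eq:AB}\\
\rho^Q\Phi&=X^{Q^2}-X+o(1).\label{eq:Phi}
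\end{align}

\begin{lemma}\label{lem:good}
The affinoid $\tilde\Delta_\zeta$ has good reduction $z^2+z=X^{Q+1}$.
\end{lemma}

\begin{proof}
Up to the square of an invertible function, $h$ equals $(1+y)(y+y^n)$. We claim that after removing another such square it becomes $h_1=1+4AB+\epsilon$, with $v(\epsilon)\ge1$ and $v(\epsilon-\epsilon(x_0))>2$.

For $\zeta\in Z$ we use the identity $(1+y)(y+y^n)=(y+y^m)^2+y(1-y^m)^2$, and take $h_1=1+yg^2$ with $g=(1-y^m)/(y+y^m)\in\O[[x]]$. Modulo $2$ we have $g\equiv x^{Q/2}u$, where $u(0)=1/(1+\zeta)$. Thus $g^2\equiv x^Qu^2$ modulo $4$, and $\epsilon$ lies in the ideal $(4,2x^{Q+1},x^{Q+2})$. The claim follows because
$$1+Qv(x_0)\ge2,\qquad (Q+1)v(x_0)+v(\rho)=2-\frac2{Q^2}+\frac2{Q+1}>2.$$

For $\zeta=1$ we divide by $x^2$ to get $h_1=1-2\nu/x+\nu^2/x$, where $\nu=1+y^m$. So $\epsilon=-2(\nu-B)/x+\nu^2/x$. We have $\nu-B\in(2x,x^{2Q})\Z[x]$, so the first term lies in $(4,2x^{2Q-1})\Z[x]$ and is as claimed. The second is $1+o(1)$ times the constant $B(x_0)^2/x_0$, of valuation $2+1/Q-2/Q^2\ge2$. This proves the claim.

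In both cases $v(h_1(x_0)-1)\ge1$, so (\ref{eq:AB}) gives
$$h_1/h_1(x_0)=1+4\left(\alpha X+(\alpha X)^Q+X^{Q+1}+o(1)\right).$$
Put $\beta=\sum_{2^i<Q}(\alpha X)^{2^i}$. Then $v(\beta)>-1/2$ and $\beta^2+\beta=\alpha X+(\alpha X)^Q+o(1)$. The substitution $\sqrt{h_1/h_1(x_0)}=(1+2\beta)(1+2z)$ therefore turns the cover into $z^2+z=X^{Q+1}+o(1)$.
\end{proof}

The reduced curve has genus $Q/2$ and one point at infinity, so its first rigid cohomology group has dimension $Q$. Let $W_\zeta$ be this group, with scalars extended to $C$. We recall the automorphisms of the curve \cite{gv}. Translation of $X$ by $t\in\F_{Q^2}$ lifts to $z\mapsto z+\sum_{2^i<Q}(t^QX)^{2^i}+c$, where $c^2+c=t^{Q+1}$. The commutator of lifts of $t$ and $t'$ is
\begin{equation}\label{eq:comm}
z\mapsto z+\Tr(t^Qt'),
\end{equation}
with the trace taken from $\F_{Q^2}$ to $\F_2$. So the lifts form an extraspecial group of order $2Q^2$. Its centre acts on $W_\zeta$ by $\pm1$, and hence $W_\zeta$ is its unique faithful irreducible representation. This representation is self-dual, and $\mathfrak{sl}(W_\zeta)$ is the sum of the nontrivial characters of $\F_{Q^2}$, each occurring once. Let $\Gamma_Q$ be the group of order $2Q^2(Q+1)$ obtained by adjoining the multiplications of $X$ by $\mu_{Q+1}$.

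\begin{proposition}\label{prop:inertia}
The disc $\Delta_\zeta$ is Galois stable, and $I$ acts on the reduction of $\tilde\Delta_\zeta$ with image $\Gamma_Q$. The $W_\zeta$ for $\zeta\in Z$ are pairwise nonisomorphic representations of $P$. If $q=2$, so are the $\mathfrak{sl}(W_\zeta)$.
\end{proposition}

\begin{proof}
By (\ref{eq:Phi}), all zeros of $\Phi$ lie in $\Delta_\zeta$, one in each residue class $X\in\F_{Q^2}$. So the disc is stable, and $\gamma\in I$ acts on its reduction by an affine map with translation part $t_\zeta(\gamma)=\overline{(\gamma x_0-x_0)/\rho}\in\F_{Q^2}$. The linear part $\overline{\gamma\rho/\rho}$ is a tame character of order $Q+1$, the odd part of the denominator of $v(\rho)$. Since $v(x_0)$ has even denominator, $P$ moves $x_0$, and so $t_\zeta(P)\ne0$. This subgroup is stable under $\mu_{Q+1}$, which generates the field $\F_{Q^2}$. Hence $t_\zeta(P)=\F_{Q^2}$, and the first statement follows from (\ref{eq:comm}).

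Now let $\zeta\in Z$, and fix $\varpi$ with $\varpi^{q+1}=2$. For $b\in\bar\F_2$, with Teichm\"uller lift $[b]$, choose $z$ such that $z^2-z=[b]\varpi^{-2}+o(1)$. For $\gamma\in P$ let $\chi_b(\gamma)$ be the reduction of $\gamma z-z$. On elements of valuation greater than $-1/2$, the map $z\mapsto z^2-z$ is additive up to $o(1)$. So $\chi_b$ is a well-defined homomorphism $P\to\F_2$, additive in $b$. If $b\neq0$, then $\chi_b\ne0$: otherwise an exact solution $z$ would be fixed by $P$, whereas $z-[\sqrt b]/\varpi$ has valuation $-1/(2q+2)$.

Let $\kappa_\zeta$ be the reduction of $\varpi^2/\rho$, so that $\kappa_\zeta^{q+1}=\bar c_\zeta$. The element $\xi=x_0/\rho$ satisfies $\xi^{q^2}-\xi=1/\rho$. Taking $z=\sum_{2^i<q^2}([b]\xi)^{2^i}$, we obtain
$$\Tr(b\,t_\zeta)=\chi_{b\kappa_\zeta}\qquad(b\in\F_{q^2}).$$
Thus $\mathfrak{sl}(W_\zeta)\cong\mathfrak{sl}(W_{\zeta'})$ implies that $\kappa_{\zeta'}=b\kappa_\zeta$ and $t_{\zeta'}=b\,t_\zeta$ on $P$, for some $b\in\F_{q^2}^*$. If $q=2$, then $b^{q+1}=1$ automatically. If $W_\zeta\cong W_{\zeta'}$, then comparing commutators by (\ref{eq:comm}) gives $b^{q+1}=1$ for any $q$. In either case $\bar c_\zeta=\bar c_{\zeta'}$, so $\zeta=\zeta'$.
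\end{proof}

\section{Inertia and the Hodge filtration}
We return to arbitrary $n$, and first complete our list of representations of $I$. If $q=2$, put $W_1=0$. If $n$ is odd, put $h=(1+y)^n$, let $\Delta_\zeta$ be the point $y=\zeta$, and let $\tilde\Delta_\zeta$ be its double cover defined by $\sqrt h$. In that case $W_\zeta$ is the odd part of $H^0(\tilde\Delta_\zeta)$, on which $I$ acts by the character of $\sqrt{1+\zeta}$.

\begin{definition}
The nonzero $W_\zeta$ with $\zeta\in Z\cup\{1\}$ are the {\em blocks}. For $Z'\subseteq Z$ we put $W_{Z'}=\bigoplus_{\zeta\in Z'}W_\zeta$.
\end{definition}

We have $\dim W_\zeta=q$ for $\zeta\in Z$, and $\dim W_1=1,0,q/2$ according as $q=1$, $q=2$, $q\ge4$. In each case the dimensions of the blocks add up to $r$.

\begin{lemma}\label{lem:blocks}
As representations of $P$, the blocks are irreducible, self-dual and pairwise nonisomorphic. The kernel $N$ of the action of $I$ on $W_Z$ has the same image as $I$ in $GL(W_1)$.
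\end{lemma}

\begin{proof}
Let $n$ be odd. For $\zeta\in Z$, with $\zeta^{1/2}$ of odd order, we have $1+\zeta=(1+\zeta^{1/2})^2(1-2a)$ where $a^2\equiv c_\zeta\bmod2$. A square in $\Q_2^{\rm nr}$ that is $1$ modulo $2$ is $1$ modulo $4$, so these units have distinct square classes. The character $W_1$ is that of $\sqrt2$, and $2$ is not a unit times a square. Both claims follow.

For even $n$, the first claim follows from Proposition~\ref{prop:inertia}. If $q\ge4$, then $[I:N]$ is prime to $q/2+1$, because $2(q+1)$ is. So the image of $N$ contains all elements of $\Gamma_{q/2}$ of order $q/2+1$, and these generate $\Gamma_{q/2}$.
\end{proof}

To find the blocks in $T$ we use overconvergent Hyodo--Kato cohomology \cite[Theorem 1.1]{cn1}, \cite{cn2}, in the following form. For a smooth quasi-compact dagger space $\mathcal X$ over $K$, the Hyodo--Kato isomorphism gives a $C$-linear action of $I$ on $H^*_\dR(\mathcal X_C)$, functorial in $\mathcal X$. If $\mathcal X$ is an affinoid with good reduction over a finite extension, this is the action on the rigid cohomology of the reduction. If $\mathcal X$ is a projective variety, it is Fontaine's action on $D_{\rm pst}(H^*(\mathcal X_{\bar K},\Q_2))\otimes C$. All our affinoids carry their dagger structure, so their de Rham cohomology is finite-dimensional and Hausdorff \cite{gk}.

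\subsection{Stationary phase}
Let $k=2e+1$, which is the odd one of $n$ and $n-1$. Fix a block $W_\zeta$. For odd $n$ put $R=\O$ and $y=\zeta$. For even $n$ put $R=\O[[y-\zeta]]$ and $y_n=y^{-k}$. In what follows, the factor $dy$ is to be omitted when $n$ is odd.

\begin{lemma}\label{lem:morse}
There are power series $y_1,\dots,y_k\in R[[a_1,b_1,\dots,a_e,b_e]]$, with constant term $y$ and product $y^k$, and a unit $u$ of this ring, such that
$$f=h(y)\prod_{i=1}^e(1+a_ib_i),\qquad \omega=(1+y)^{2e}\,u\,\frac{dy\,da_1\,db_1\cdots da_e\,db_e}{w}.$$
\end{lemma}

\begin{proof}
Put $y_i=y+(1+y)\xi_i$ for $i\le k$, so that $f=h\prod(1+\xi_i)$. Let $s_j$ be the elementary symmetric functions of the $\xi_i$. The equation $\prod_{i\le k} y_i=y^k$ holds if $\sum_{j\ge1}(1+1/y)^{j-1}s_j=0$, which we solve for $\xi_k\in R[[\xi_1,\dots,\xi_{2e}]]$. Then
$$\prod(1+\xi_i)=1+y^{-1}\sum_{i\le j\le 2e}\xi_i\xi_j+(\text{terms of degree}\ge3).$$
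The bilinear form attached to the quadratic term has determinant $ky^{-2e}$, a unit. So the partial derivatives of that term generate the ideal $(\xi_1,\dots,\xi_{2e})$, and the higher terms can be removed degree by degree by changes of variables over $R$. For $K$ large enough the quadratic form is hyperbolic, by Hensel's lemma. Thus our series is equivalent to $1+\sum a_ib_i$, and by the same argument so is $\prod(1+a_ib_i)$. The formula for $\omega$ follows from $dy_i\equiv(1+y)d\xi_i$ modulo $dy$, together with $\sum_{i\le k}dy_i/y_i=k\,dy/y$ for even $n$.
\end{proof}

Let $S$ be the affinoid $s^2=1+ab$, $v(a),v(b)\ge1$. On substituting $s=1+2z$, $a=2a'$, $b=2b'$, it acquires good reduction over $\Z_2$, the split affine quadric $z^2+z=a'b'$. So $H^2_\dR(S)$ is a line with trivial action of $I$. Put $\eta=da\,db/s$. The Lie derivative along $a\partial_a-b\partial_b$ shows that $a^ib^j\eta$ is exact for $i\neq j$, and expanding $d(a^{j+1}b^js\,db)$ gives
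\begin{equation}\label{eq:gauss}
(ab)^{j+1}\eta=-\frac{2j+2}{2j+3}\,(ab)^j\eta\quad\text{in }H^2_\dR(S).
\end{equation}
As polynomials are dense, $\eta$ generates $H^2_\dR(S)$.

Lemma~\ref{lem:morse} gives a morphism $\tilde\Delta_\zeta\times S^e\to Y$ over $K$, in which $w$ is $\sqrt h$ times the product of the coordinates $s$. By the K\"unneth formula, pullback defines a map
$$\res_\zeta:H^d_\dR(U,\L)\otimes C\to W_\zeta.$$
It is $I$-equivariant on $M_\dR\otimes C$, since there it is induced by a morphism to $\bar Y$. By (\ref{eq:gauss}), for $g\in R[[a_1,\dots,b_e]]$ we have
\begin{equation}\label{eq:res}
\res_\zeta(g\omega)=(1+y)^{2e}\langle g\rangle\frac{dy}{\sqrt h},\qquad \langle g\rangle\in R,\quad\langle g\rangle\equiv u(0)g(0)\bmod 2R.
\end{equation}
This calculation is linear over the functions of $y$.

\subsection{The position of the forms}
\begin{lemma}\label{lem:vdm}
For $Z'\subseteq Z$, the images of the $\lambda^j\omega$ with $0\le j<\dim W_{Z'}$ form a basis of $W_{Z'}$. So do the images of the $\sigma\lambda^j\omega$.
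\end{lemma}

\begin{proof}
Let $\zeta\in Z$. Then $\lambda$ and $\sigma$ lie in $R[[a_1,\dots,b_e]]$, and $\sigma\equiv1\bmod2$. For odd $n$ the constant term of $\lambda$ is $c_\zeta$. So, by (\ref{eq:res}), the matrix of the images is congruent modulo $2$, after scaling, to the Vandermonde matrix $(c_\zeta^j)$.

For even $n$, let $L_\zeta$ be the cokernel of $g\mapsto2g'-gh'/h$ on $R$. We have
$$\frac{h'}h=\frac{k(y^n-1)}{y(1+y)(1+y^k)},$$
which vanishes modulo $2$ to order $q$ at $\zeta$. Since $R$ is $2$-adically complete and torsion-free, $L_\zeta$ is free of rank $q$ over $\O$, with $L_\zeta/2=R/(2,(y-\zeta)^q)$. The map $L_\zeta\otimes C\to W_\zeta$ taking $g$ to $g\,dy/\sqrt h$ is surjective by density, and hence bijective. Modulo $2$, the element $\lambda-c_\zeta$ is a uniformizer of $R$. Thus
$$\bigoplus_{\zeta\in Z'}L_\zeta/2\cong(\O/2)[\lambda]\Big/\prod_{\zeta\in Z'}(\lambda-c_\zeta)^q.$$
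By (\ref{eq:res}), both $\lambda^j\omega$ and $\sigma\lambda^j\omega$ map to $\lambda^j$ times a fixed unit of this ring. The result follows from Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:decomp}
The maps $\res_\zeta$ identify $D=T_\dR\otimes C$ with $W_1\oplus W_Z$. For odd $n$ we have $\res_1(\omega)\ne0$.
\end{proposition}

\begin{proof}
The blocks are irreducible and distinct, of total dimension $r$, so it suffices to show that each $\res_\zeta$ is nonzero on $D$. We have $\omega\in D$ by Lemma~\ref{lem:forms}. Its image is nonzero for $\zeta\in Z$ by Lemma~\ref{lem:vdm}, and for $\zeta=1$ and odd $n$ by (\ref{eq:res}).

There remains the case $\zeta=1$, $q\ge4$. The map $y\mapsto y^{-k}$ is an automorphism of the residue disc of $1$ fixing $-1$, and $-1\notin\Delta_1$. So $\sigma$ is a coordinate on $\Delta_1$. By (\ref{eq:res}) and density, the images of all the $\sigma^j\omega$ span $W_1$. Since $M_\dR$ has codimension $1$ in $H^d_\dR(U,\L)$ and $\dim W_1\ge2$, the map $\res_1$ is nonzero on $M_\dR$. On the other hand, $T'_\dR\otimes C$ maps onto $W_Z$, because it contains $\sigma\omega$ if $Z\ne\emptyset$. The kernel has dimension $q/2-2$, so $W_1$ is not a constituent of $T'_\dR\otimes C$. Hence $\res_1$ is nonzero on $D$.
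\end{proof}

\section{The image of Galois}
\begin{theorem}\label{thm:full}
The Zariski closure $G$ of the image of ${\rm Gal}(\bar\Q/\Q)$ in $GL(T_2)$ is the whole similitude group of the cup product: $GO_r$ for even $d$ and $GSp_r$ for odd $d$.
\end{theorem}

We begin by moving $G$ to $D$. The functor $D_{\rm pst}\otimes C=D_\dR\otimes C$ is a fibre functor on the representations of $G$ \cite{fontaine}, and so is isomorphic to the forgetful functor over $C$. We may thus regard $G_C$ as a group of similitudes of $D$. It contains the finite image of $I$, which acts by tensor automorphisms. It also contains a cocharacter splitting the Hodge filtration \cite[IV.2.4]{saavedra}.

Let $\fo(D)$ be the orthogonal or symplectic Lie algebra of $D$, and write the derivative of this cocharacter as $\Theta+d/2$, with $\Theta\in\fo(D)$. By Lemma~\ref{lem:blocks}, the blocks are nondegenerate and mutually orthogonal, and $\fo(D)^I=0$. Averaging $\Theta+d/2$ over $I$ therefore shows that $G$ contains the scalars. Hence $\g={\rm Lie}(G_C)\cap\fo(D)$ contains $\Theta$, which is nonzero. Of course $\g$ is stable under $I$.

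\begin{lemma}\label{lem:key}
No sum of blocks other than $0$ and $D$ is stable under $\g$.
\end{lemma}

\begin{proof}
Otherwise, passing to the orthogonal complement if necessary, we find a stable $W_{Z'}$ different from $0$ and $D$. The isotropic subspace $F=F^{>d/2}D$ is the sum of the positive eigenspaces of $\Theta$. So its projection to $W_{Z'}$ is $F\cap W_{Z'}$, of dimension at most $\frac12\dim W_{Z'}$. By Lemmas~\ref{lem:forms} and~\ref{lem:vdm}, this projection has dimension at least $\min(\lfloor r/2\rfloor,\dim W_{Z'})$. It follows that $\dim W_{Z'}\ge2\lfloor r/2\rfloor$ and $F\subset W_{Z'}$. Then $r$, and hence $n$, is odd, and $\res_1(\omega)=0$. This contradicts Proposition~\ref{prop:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
For even $d$, the group $G$ contains a reflection by Lemma~\ref{lem:blocks}. So in all cases it is enough to prove that $\g=\fo(D)$. There are three possibilities.

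\smallskip
(1) {\em Both $W_1$ and $W_Z$ are nonzero.} We adapt the usual argument for Lie algebras normalized by a reflection (cf.\ \cite[Chapter 1]{katz}). Some $\gamma\in N$ acts by $-1$ on $W_1$. Let $\g_\pm$ be its eigenspaces on $\g$. Then $\g_-$ is an $N$-submodule of $\fo(D)_-=\Hom(W_1,W_Z)$. Since $N$ is irreducible on $W_1$ and trivial on $W_Z$, we have $\g_-=\Hom(W_1,W')$ for a subspace $W'\subseteq W_Z$. This subspace is stable under $I$, so it is a sum of blocks. From $[\g_+,\g_-]\subseteq\g_-$ we see that $\g_+$ preserves $W'$. Therefore $\g$ preserves $W_1\oplus W'$, and $W'=W_Z$ by Lemma~\ref{lem:key}. Now $\g_-+[\g_-,\g_-]$ is a nonzero $\gamma$-stable ideal of $\fo(D)$, and so equals $\fo(D)$. (In $\mathfrak{so}_4$, the reflection $\gamma$ exchanges the two simple factors.)

\smallskip
(2) {\em $W_1=0$, that is, $q=2$.} We have
$$\fo(D)=\Sym^2D=\bigoplus_\zeta\mathfrak{sl}(W_\zeta)\oplus\bigoplus_{\{\zeta,\zeta'\}}W_\zeta\otimes W_{\zeta'}.$$
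The $\mathfrak{sl}(W_\zeta)$ are irreducible under $I$ and distinct, by Proposition~\ref{prop:inertia}. It follows that $W_\zeta\otimes W_{\zeta'}$ has only scalar endomorphisms, and that its exterior square $\mathfrak{sl}(W_\zeta)\oplus\mathfrak{sl}(W_{\zeta'})$ determines $\{\zeta,\zeta'\}$. So all the summands are irreducible and distinct, and $\g$ is the sum of some of them. If there is only one block, we are done since $\g\ne0$. Otherwise, join $\zeta$ to $\zeta'$ when $W_\zeta\otimes W_{\zeta'}\subset\g$. This graph is connected by Lemma~\ref{lem:key}. An edge generates $\mathfrak{sp}(W_\zeta\oplus W_{\zeta'})$, and the brackets of two adjacent edges give the third side of their triangle. Hence $\g=\fo(D)$.

\smallskip
(3) {\em $W_Z=0$, that is, $n=q\ge4$.} Here $D=W_1$ is irreducible of dimension $Q=n/2$, so $G$ is reductive. The natural $\Z_2$-lattice in $\L$ is constant modulo $2$, so its $H^d$ modulo $2$ embeds in $H^d(U_{\bar\Q},\F_2)$. Galois acts trivially on this group, because the cohomology of the complement of rational hyperplanes is generated by Kummer classes of ratios of their equations. So the image of Galois in $GL(T_2)$ is a pro-$2$ group, and $G/G^0$ is a $2$-group.

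An element $\tau\in\Gamma_Q$ of order $Q+1$ therefore lies in $G^0$, and fixes a Cartan subalgebra of $\g$ pointwise. But $\g\subseteq\mathfrak{sl}(D)$ is a sum of distinct nontrivial characters of $\F_{Q^2}$, which $\langle\tau\rangle$ permutes freely. Thus
$$\dim\g=(Q+1)\dim\g^\tau\ge(Q+1)\,{\rm rank}\,\g.$$
It follows that some simple factor of $\g$ has Coxeter number at least $Q$. The only such simple Lie algebras with a faithful representation of dimension $Q$ are $\mathfrak{sl}_Q$ and $\mathfrak{sp}_Q$. Since $\g\subseteq\mathfrak{sp}_Q$, equality holds.
\end{proof}

\begin{remark}\label{rem:other}
If $d\equiv1\bmod4$, then $q=2$ and $\dim T'=r$. With $\sigma\lambda^j\omega$ in place of $\lambda^j\omega$, the proofs of Proposition~\ref{prop:decomp}, Lemma~\ref{lem:key} and case (2) show that the group of $T'_2$ is also $GSp_r$.
\end{remark}

\section{Modularity and resolutions}
\begin{theorem}\label{thm:modular}
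The variety $\V_d$ is modular if and only if $d\le5$, and Hilbert modular if and only if $d\le6$.
\end{theorem}

\subsection{Proof that the conditions are necessary}
Suppose that a formula exists, and identify $\mathbb C$ with $\bar\Q_2$. Let $\Psi$ be the direct sum of the cyclotomic character, the Artin representations in the formula, and the $2$-adic representations of its newforms, induced to $\Q$ in the Hilbert case. Let $G_\Psi$ and $\mathcal G$ be the Zariski closures of the images of Galois on $\Psi$ and $H\oplus\Psi$. By Chebotarev's theorem, the character of $\mathcal G$ on $H$ factors through $G_\Psi$. So the kernel of $\mathcal G\to G_\Psi$ has constant trace on $H$ and acts unipotently. Being normal, it acts trivially on the irreducible representation $T_2$. Thus $G$ is a quotient of $G_\Psi$.

In the modular case, $G_\Psi$ embeds in the product of a finite group and copies of $GL_2$. So all composition factors of the adjoint representation of $G$ have dimension at most $3$. In the Hilbert modular case the same argument applies to $G_\Psi^0$ and $G^0$. For $d\ge7$, Theorem~\ref{thm:full} shows that $\g$ is simple of dimension at least $10$, so $\V_d$ is not Hilbert modular. For $d=6$, the group $G=GO_4$ acts irreducibly on $\mathfrak{so}_4$, so $\V_6$ is not modular.

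\subsection{Proof of modularity in low dimension}
We take $\ell=7$ and use two cases of the Fontaine--Mazur conjecture. Let $L$ be a totally real field in which $7$ splits completely. Let $\psi$ be an irreducible, totally odd, two-dimensional $7$-adic representation of its Galois group, unramified almost everywhere and de Rham above $7$ with distinct Hodge--Tate weights. Then a Tate twist of $\psi$ comes from a newform if $L=\Q$ \cite[Theorem 1.0.4]{pan}. It comes from a Hilbert newform if $\bar\psi$ is modular and absolutely irreducible over $L(\mu_7)$ \cite[Theorem 6.3]{ht}.

We also use that a geometric representation into $PGL_2(\bar\Q_7)$ has a lift with determinant of finite order, unramified almost everywhere (Tate), and that the lift is de Rham if it is Hodge--Tate (Wintenberger, Conrad); see \cite[Section 3.2]{patrikis}. The latter holds when the differences of the weights are even.

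For $d=2,3,4,5,6$, the dimensions of $(T,T')$ are $(2,1)$, $(2,0)$, $(3,2)$, $(2,2)$, $(4,3)$. By purity, any one-dimensional constituent is an Artin character twisted by $\Q_7(-d/2)$. The two-dimensional pieces have distinct weights and so are irreducible. They are odd, since complex conjugation exchanges their Hodge components. Hence they come from newforms.

The three-dimensional pieces are $T$ for $d=4$ and $T'$ for $d=6$. The classes of $\omega$ and $\sigma\omega$ are nonzero by Lemma~\ref{lem:vdm}, so by Lemma~\ref{lem:forms} their weights are $0,2,4$ and $1,3,5$. Since $SO_3=PGL_2$, each is a twist of $\ad^0\psi$ with $\psi$ of weights $\pm1$. For the same reasons as before, $\psi$ is irreducible and odd, and so comes from a newform. The trace of $\ad^0\psi$ is $(\Tr\psi)^2/\det\psi-1$, which has the required form. This proves the theorem for $d\le5$.

It remains to treat $T$ for $d=6$, whose weights are $0,2,4,6$. For $p\nmid14$, twice its trace is the total of the two sums $\sum\phi(f(y))$ taken over the points of $U$ with $y^p=y$ and with $y^p=y^{-1}$. The cyclic shift of the seven coordinates preserves both sums. Its fixed points are $(\mu,\dots,\mu)$ with $\mu^7=1$, where $f=(\mu^4+\mu^{-4})^7$. Therefore
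$$\Tr(\Frob_p\mid T)\equiv\phi(2)+\sum_{\substack{\theta\in\F_p\\ \theta^3+\theta^2-2\theta-1=0}}\phi(\theta)\pmod7.$$
The last sum is the character of the representation $\Xi$ induced from the character of $\sqrt\theta$ over the cyclic cubic field $\Q(\theta)$. As $\theta$ has norm $1$ and two negative conjugates, $\Xi$ has image $A_4\subset SO_3$, and complex conjugation acts nontrivially on it. Since $\dim T<7$, the semisimplified reduction of $T_7$ is the sum of $\Xi$ and the quadratic character of $L=\Q(\sqrt2)$.

In particular, the determinant of the orthogonal representation $T_7(3)$ is the character of $L$. Over $L$ we thus obtain two conjugate projective representations from $SO_4/\{\pm1\}=PGL_2\times PGL_2$. Let $\psi$ be a lift of one of them as above. Its weights at the two primes above $7$ are $\pm1$ and $\pm2$. Now $\ad^0\psi$ is a summand of $\bigwedge^2(T_7(3))$, whose semisimplified reduction over $L$ is $\Xi\oplus\Xi$. So $\bar\psi$ is totally odd with projective image $A_4$, and is modular by \cite{langlands}. Over $L(\mu_7)$ its projective image contains the Klein four-group, so it remains absolutely irreducible. Hence $\psi$ comes from a Hilbert newform of weight $(3,5)$.

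Finally, $T_7$ and the tensor induction of $\psi$ to $\Q$ have the same projectivization. They therefore differ by a de Rham character, that is, a Tate twist of an Artin character. This completes the proof of Theorem~\ref{thm:modular}.

\subsection{Calabi-Yau resolutions}
For even $n$, let $o$ be the point of $\V_d$ above $(1:-1:\dots:1:-1)$. We work over $\mathbb C$.

\begin{theorem}\label{thm:cy}
If $d$ is even or $d=3$, then $\V_d$ has a Calabi-Yau resolution. Otherwise the singularity at $o$ has no crepant resolution, and $\V_d$ is not birational to a smooth projective variety with trivial canonical class.
\end{theorem}

\begin{proof}
Ingalls and Logan \cite{il} show that a double cover branched along an arrangement has a crepant resolution if each intersection is splayed or admissible. For hyperplanes, an intersection is {\em splayed} if the forms vanishing on it fall into two nonempty sets with independent spans. It is {\em admissible} if their number is $2c-1$ or $2c-2$, where $c$ is the codimension.

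In our arrangement, if two of $x_i$, $x_{i+1}$, $x_i+x_{i+1}$ vanish, so does the third. So an intersection of codimension $c\ge2$ that is not splayed is either given by the vanishing of $c$ consecutive variables, and lies on $2c-1$ hyperplanes, or is the point below $o$. The latter has codimension $n-1$ and lies on $n$ hyperplanes, so it is admissible for $n=4$. Thus there is always a crepant resolution away from $o$, and everywhere if $d$ is even or $d=3$. In that case the resolution is Calabi-Yau, because $\V_d$ has trivial canonical class, rational singularities, and vanishing $H^i(\V_d,\O_{\V_d})$ for $0<i<d$.

Now let $n=2m\ge6$. We use Batyrev's stringy $E$-function \cite{bat1}, written in the variable $\mathbb L=uv$; a locus with a crepant resolution contributes a polynomial to it. Blow up the point below $o$ and normalize the cover. The exceptional divisor $\mathcal E$ has discrepancy $d-1-m=m-2$, and along it the cover is locally the product of $\mathcal E$ and a line. So $o$ contributes
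\begin{equation}\label{eq:stringy}
E_{\rm st}(\mathcal E)\,\frac{\mathbb L-1}{\mathbb L^{m-1}-1}.
\end{equation}
The divisor $\mathcal E$ is the double cover of $\P^{n-2}$ branched along $n$ general hyperplanes, which is the quotient of the quadric $\sum w_i^2=0$ in $\P^{n-1}$ by the even sign changes. These act trivially on the cohomology of the quadric. The locus where $2j>0$ given coordinates vanish is a fixed component of age $j$, with quotient $\P^{n-2-2j}$. By the McKay correspondence \cite{bat2},
$$(\mathbb L-1)E_{\rm st}(\mathcal E)=(\mathbb L-1)\mathbb L^{m-1}+\sum_{j=0}^{m-1}\binom n{2j}\left(\mathbb L^{n-1-j}-\mathbb L^j\right).$$
Set $\mathbb L$ equal to an $(m-1)$th root of unity other than $1$. Then $\mathbb L^{n-1-j}=\mathbb L^{m-j}$, so the terms with $j>0$ cancel under $j\mapsto m-j$, and $E_{\rm st}(\mathcal E)=2$. Hence (\ref{eq:stringy}) has a pole, and $o$ has no crepant resolution.

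It also follows that $E_{\rm st}(\V_d)$ is not a polynomial. A smooth projective model with trivial canonical class would have the same discrepancies as $\V_d$ on a common resolution, since both are given by the divisor of $\omega$. Its $E$-polynomial would then equal $E_{\rm st}(\V_d)$, which is impossible.
\end{proof}

\end{document}
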